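# A short proof of the presentation of folded Soergel bimodules of type $A_1\times A_1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaramillo Torres presented the $\mathbb Z/2$-equivariantization of the Hecke category of type $A_1\times A_1$ by generators and relations. We reprove his theorem by constructing an inverse functor. Once the sign object is identified with the unit, the generating object $Y$ splits in two, and the components of his relations are the ordinary Elias–Khovanov relations. No induction on planar graphs is needed. The proof also shows that nine of the 34 relations are redundant.

## 1. Introduction

Let $k$ be a field of characteristic different from $2$. Let $\mathcal H$ be the diagrammatic Hecke category of type $A_1\times A_1$ over $k$ [EK, EW], and let $\tau$ exchange its two colours. The equivariantization $\mathcal H^\tau$ is the smallest of the categories that Elias [E] used to categorify Hecke algebras with unequal parameters. Jaramillo Torres defined a diagram category $\mathcal D$ and a functor $F$, both recalled in §2, and proved the following.

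**Theorem** ([JT, Theorem 5.2.4]). *The functor $F:\mathcal D\to\mathcal H^\tau$ is a well-defined equivalence of graded monoidal categories.*

**The known proof.** To my knowledge, the only previous proof is that of [JT]. It computes Hom spaces in $\mathcal H^\tau$ and finds explicit idempotent decompositions of tensor products in $\mathcal D$. It then derives further polynomial-forcing, needle and $H=I$ relations. Finally it reduces arbitrary diagrams to a spanning set, by nested inductions on trees and innermost cycles (§§4.5, 5.3–5.6 and Appendix A there).

**What is new.** We replace all of these steps by an inverse functor.

1. We adjoin to $\mathcal D$ an isomorphism from the unit to the sign object $X$. This loses no information (§§3–4).
2. The vertex $X\otimes Y\to Y$ becomes an involution of $Y$. Its two eigenobjects satisfy the defining relations of $\mathcal H$ (§5).
3. The resulting functor is inverse to the extension of $F$, as one checks on generators (§6).

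The proof of full faithfulness uses only the two presentations, and is valid over any commutative ring containing $1/2$. Essential surjectivity also uses the Krull–Schmidt theorem and the classical list of indecomposables of $\mathcal H$. No result of [JT] is assumed.

**Credit.** Step 1 is de-equivariantization, due to Bruguières and Müger; see [DGNO, §4], and [MPS] for a skein-theoretic instance. We give the construction explicitly. Lemma 3 also appears in [JT, §5.5]; we prove it by checking five generators. The argument for essential surjectivity is the standard one, also used in [JT].

## 2. The categories and the functor

Diagrams are read upwards and taken up to planar isotopy, so any relation may be rotated or have its legs bent. Objects are finite direct sums of shifts of words in the generating objects. Juxtaposition means tensor product for objects and composition for morphisms. We write $\cup,\cap$ for cups and caps, and $f^*$ for the half-turn of $f$. Throughout, $\{a,b\}=\{s,t\}$.

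### 2.1. The Hecke category

The category $\mathcal H$ has generating objects $B_s,B_t$. Its generating morphisms are:

- dots $\eta_a:\mathbf 1\to B_a$ and $\varepsilon_a=\eta_a^*$, of degree $1$;
- trivalent vertices $m_a:B_aB_a\to B_a$ and $\Delta_a=m_a^*$, of degree $-1$;
- a crossing $\chi_{ab}:B_aB_b\to B_bB_a$, of degree $0$.

Put $\alpha_a=\varepsilon_a\eta_a$. The relations are:

- **(S1)** $m_a(\eta_a\otimes1)=1$, $\quad m_a(m_a\otimes 1)=m_a(1\otimes m_a)$, $\quad m_a\cup=0$.
- **(S2)** $\alpha_a\otimes1+1\otimes\alpha_a=2\eta_a\varepsilon_a$ on $B_a$.
- **(S3)** $\chi_{ba}\chi_{ab}=1$.
- **(S4)** $\chi_{ab}(\eta_a\otimes1)=1\otimes\eta_a$.
- **(S5)** $(\cap\otimes1\otimes1)(1\otimes\chi_{ba}\otimes1)(1\otimes1\otimes\Delta_a)=\chi_{ab}(m_a\otimes1)(1\otimes\chi_{ba})$ on $B_aB_bB_a$.

The last three say that one colour slides over strands, dots and trivalent vertices of the other. In particular, $\alpha_b$ slides across $B_a$ by (S4). Polynomial boxes are polynomials in the barbells $\alpha_s,\alpha_t$. The general forcing relation follows from (S2) and (S4) by the twisted Leibniz rule. (The list displayed in [JT, §4.2] omits (S5), but the category meant is this standard one, whose Hom spaces [JT] quotes from [EK].)

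An object of $\mathcal H^\tau$ is a pair $(M,\varphi)$, where $\varphi:\tau M\to M$ has degree $0$ and $\varphi\,\tau(\varphi)=1$. The morphisms $(M,\varphi)\to(N,\psi)$ are the fixed points of the involution
$$f\mapsto\psi\,\tau(f)\,\varphi^{-1}\qquad\text{of }\operatorname{Hom}_{\mathcal H}(M,N).\tag{1}$$

### 2.2. The folded category

The category $\mathcal D$ has generating objects $X$ (orange), $Y$ (green) and $Z$ (brown). Its generating morphisms are:

- dots on $X,Y,Z$, of degrees $2,1,2$;
- bivalent vertices $XY$ and $YZ$, of degree $1$;
- trivalent vertices $XYY,\ YYZ,\ YYY,\ YZZ,\ ZZZ$, of degrees $0,0,-1,-1,-2$;
- crossings $c_M:XM\to MX$ for $M=X,Y,Z$, of degree $0$;
- boxes $\boxed f$, which define a $k$-algebra map $k[\alpha_s+\alpha_t,\alpha_s\alpha_t]\to\operatorname{End}(\mathbf 1)$.

Write $v_M^N:M\to N$ for the dot, bivalent or trivalent vertex with the indicated legs. We abbreviate
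$$\eta=v^Y,\quad m=v_{YY}^Y,\quad p=v_{YY}^Z,\quad u=v_X^Y,\qquad \varepsilon=\eta^*,\quad\Delta=m^*,\quad i=p^*,$$
$$\lambda=v_{XY}^Y,\qquad\lambda'=v_Y^{XY},\qquad\rho=v_{YX}^Y,\qquad\rho'=v_Y^{YX}.$$
The last four are called *landings*.

For a specified source $AB$ and target $CD$, the H-shaped and I-shaped diagrams with middle edge $M$ are
$$\mathsf H_M=(v_{AM}^C\otimes1)(1\otimes v_B^{MD}),\qquad \mathsf I_M=v_M^{CD}\,v_{AB}^M.$$
For $f:YB\to YD$, let $f^\sharp=(\lambda\otimes1)(1_X\otimes f)(\lambda'\otimes1)$. This is $f$ with an orange arc joining its two left legs.

The following table lists all the relations of [JT, Definition 5.2.1], reordered and in some cases with legs bent.

| | Relations | Type in [JT] |
|---|---|---|
| (D1) | $c_X=1_{XX}$; $\quad\cap_X\cup_X=1$ | definition; circle |
| (D2) | $\lambda'\lambda=1_{XY}$; $\quad c_Y=\rho'\lambda$ | sliding; definition |
| (D3) | $u=\lambda(1\otimes\eta)=\rho(\eta\otimes1)$ | definition, unit |
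| (D4) | $\rho(m\otimes1)=m(1\otimes\rho)$ | sliding |
| (D5) | $p(\rho\otimes1)=-p(1\otimes\lambda)$; $\quad c_Z(1\otimes p)(\lambda'\otimes1)=-(p\otimes1)(1\otimes\rho')$ | sliding |
| (D6) | $m(\eta\otimes1)=1$; $\quad m(m\otimes1)=m(1\otimes m)$; $\quad m\cup_Y=0$ | unit; $H=I$; needle |
| (D7) | $\varepsilon\eta\otimes1_Y+\rho(1\otimes v^X)=\eta\varepsilon+uu^*$ | forcing |
| (D8) | $v_Y^Z=p(\eta\otimes1)=p(1\otimes\eta)$ | definition, unit |
| (D9) | $pi=2\cdot1_Z$; $\quad p(\lambda\otimes1)(1\otimes i)=0$ | bigon; triangle |
| (D10) | $2\mathsf H_Z=(\cup\cap+\mathsf I_Z)-(\cup\cap+\mathsf I_Z)^\sharp$ as maps $YY\to YY$ | $H=I$ |
| (D11) | $2\mathsf H_Z=2\mathsf I_Y+\mathsf I_Z-\mathsf I_Z^\sharp$ as maps $YZ\to YY$ | $H=I$ |
| (D12) | $v_{YZ}^Z=p(m\otimes1)(1\otimes i)$; $\quad v_X=\varepsilon u$ | definition; unit |
| (D13) | $2v_{ZY}^Y(v^Z\otimes1)=\eta\varepsilon-uu^*$; $\quad\mathsf H_Z=\mathsf I_Y+\mathsf I_Z$ as maps $YY\to ZZ$ | unit; $H=I$ |
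| (D14) | $\varepsilon\eta=\boxed{\alpha_s+\alpha_t}$; $\quad v_Zv^Z=\boxed{\alpha_s\alpha_t}$ | barbells |
| (D15) | $v_Xv^X=\boxed{(\alpha_s-\alpha_t)^2}$; $\quad 2c_Z=-(p\otimes1)(\lambda\otimes\rho')(1\otimes i)$; $\quad p\cup_Y=0$; $\quad v_Y^Zu=0$ | barbell; definition; needle; unit |
| (D16) | the three relations (D6) in brown; $\quad\mathsf H_Z=\mathsf I_Z$ as maps $ZY\to YZ$ and as maps $ZZ\to YZ$ | unit, needle, $H=I$ |

### 2.3. The functor

On objects,
$$FX=(\mathbf 1,-1),\qquad FY=(B_s\oplus B_t,\ \mathrm{swap}),\qquad FZ=(B_sB_t,\ \chi_{ts}).$$
A box goes to the same polynomial. The other values in [JT, Definition 5.1.3] are given by the following rule.

The image of a vertex, crossing, cup or cap is a matrix indexed by labellings of its green legs by $s,t$. Call a labelling *admissible* if the labels differ in the case of a $YYZ$ vertex, and agree in every other case. Inadmissible entries are zero.

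For an admissible labelling, erase the orange legs and replace each brown leg by an $s$-leg and a $t$-leg. Join all the $s$-legs by a tree, and all the $t$-legs by a tree; a single leg ends in a dot. Call the resulting morphism $T$. By (S1) and (S3)–(S5), it depends only on the labelled boundary. The matrix entry is $T$, with two exceptions:

- at a landing or a bivalent $XY$ vertex, it is $-T$ when the green label is $t$;
- an orange dot goes to $\alpha_s-\alpha_t$.

**Lemma 1.** *$F$ is well defined.*

*Proof.* Bending a leg of $T$ gives $T$ again, so $F$ respects isotopy. Exchanging $s$ and $t$ changes the sign exactly at the vertices with one orange leg, so the images are equivariant. A composite diagram is evaluated by summing over admissible labellings of its internal green edges. We check the relations in this way.

In (D1)–(D5), each admissible entry on either side is $\pm T$. The signs agree, the minus signs in (D5) coming from the opposite labels at $p$. Relations (D6), (D8), (D12), (D14), (D16) and the orange barbell follow directly from the rule and (S1), applied to each colour separately.

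The green bigon $pi$ has two labellings, each contributing the identity. One landing gives them opposite signs, and a landing on each side gives both the sign $-1$. The loop in $p\cup_Y$ has no admissible labelling, and the two labellings of $v_Y^Zu$ cancel. This proves (D9) and (D15).

The images of $\eta\varepsilon+uu^*$ and $\eta\varepsilon-uu^*$ are twice the diagonal and twice the off-diagonal part of the matrix $(\eta_x\varepsilon_y)_{x,y}$. This gives the first relation of (D13), and turns (D7) into (S2).

Three relations remain. Label their green legs $w,x,y,z$ according to position: bottom left, top left, top right, bottom right. Write $[\cdot]$ for the indicator of a condition. Passing from $f$ to $f-f^\sharp$ multiplies an entry by $2[w\ne x]$. Comparing coefficients of $T$, the relations become the identities
$$\begin{aligned}
\text{(D10)}&\qquad [w\ne x][y\ne z]=[w\ne x]\big([w=z][x=y]+[w\ne z][x\ne y]\big),\\
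\text{(D11)}&\qquad [w\ne x]=[w\ne x]\big([x=y]+[x\ne y]\big),\\
\text{(D13)}&\qquad 1=[w=z]+[w\ne z].\qquad\blacksquare
\end{aligned}$$

## 3. The orange strand is central

We first record some immediate consequences of the relations.

A quarter-turn of $c_X=1$ gives $\cup_X\cap_X=1$. So $\cup_X$ and $\cap_X$ are mutually inverse, and the zigzag identities give
$$\cap_X\otimes1_X=1_X\otimes\cap_X,\qquad \cup_X\otimes1_X=1_X\otimes\cup_X.\tag{2}$$

Closing up the orange strand in $\lambda'\lambda=1$ gives $\lambda\lambda'=1$. Hence $\lambda'=\lambda^{-1}$ and, by a half-turn, $\rho'=\rho^{-1}$.

The other two rotations of (D4) are
$$\lambda(1\otimes m)=m(\lambda\otimes1),\qquad m(\rho\otimes1)=m(1\otimes\lambda).\tag{3}$$

By (D6) and its half-turn, $\eta$ is a two-sided unit for $m$. Inserting it into (3) and (D4) gives
$$\lambda=m(u\otimes1),\qquad\rho=m(1\otimes u).\tag{4}$$

Associativity now gives $\rho(\lambda\otimes1)=\lambda(1\otimes\rho)$. Therefore
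$$\rho\,c_Y=\lambda,\qquad c_Y=(\lambda\otimes1)(1\otimes\rho').\tag{5}$$

**Lemma 2.** *The morphisms $\cap_X,\eta,u,m,p$ and their half-turns generate $\mathcal D$ as a $k$-linear monoidal category.*

*Proof.* The subcategory they generate is closed under half-turns. It contains
$$\cap_Y=\varepsilon m,\qquad \cap_Z=\tfrac12\cap_Z(pi\otimes1)=\tfrac12\cap_{YY}(i\otimes i),$$
so it is closed under bending legs. By (4), (D1), (D2), (D8) and (D12), it contains the landings and $c_X,c_Y,v_Y^Z,v_{YZ}^Z,v_X$.

By (D5) and (D13), it then contains $c_Z(1\otimes p)$, $\ i\,v^Z$ and $v_Z^{ZZ}p$. Since $pi=2$, it contains $c_Z$, $v^Z$ and $v_Z^{ZZ}$. It contains the boxes by (D14). $\blacksquare$

For any word $M$, let $c_M:XM\to MX$ be an orange strand crossing all of $M$.

**Lemma 3.** *Every $f:M\to N$ in $\mathcal D$ satisfies $c_N(1_X\otimes f)=(f\otimes1_X)c_M$.*

*Proof.* The property is preserved by linear combinations, composites, tensor products and half-turns. So it suffices to check the five morphisms of Lemma 2.

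For $\cap_X$ it is (2). For $\eta,u,m$, compose both sides with the isomorphism $\rho$ and use $\rho c_Y=\lambda$. The equation for $\eta$ becomes (D3). For $u$, both sides become $m(u\otimes u)$ by (4). For $m$, relations (D4) and (3) give
$$\rho(m\otimes1)c_{YY}=m(1\otimes\lambda)(c_Y\otimes1)=m(\rho c_Y\otimes1)=m(\lambda\otimes1)=\lambda(1\otimes m).$$
For $p$, use (5) and the two relations (D5):
$$(p\otimes1)c_{YY}=(p\otimes1)(1\otimes\lambda\otimes1)(c_Y\otimes\rho')=-(p\otimes1)(\lambda\otimes\rho')=c_Z(1\otimes p).\qquad\blacksquare$$

Taking $f$ to be a cup gives the second Reidemeister move for an orange strand. In particular, an orange cup slides across any word.

## 4. Identifying $X$ with the unit

We define a monoidal category $\mathcal E$ whose objects are the words in $X,Y,Z$. A morphism $M\to N$ is a formal sum of morphisms $f:X^jM\to N$ of $\mathcal D$, with $j\ge0$. Call the $j$ extra orange legs *loose*. For $j\ge2$, we identify $f$ with $f(\cup_X\otimes1)$. Since $\cup_X$ is invertible,
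$$\operatorname{Hom}_{\mathcal E}(M,N)=\operatorname{Hom}_{\mathcal D}(M,N)\oplus\operatorname{Hom}_{\mathcal D}(XM,N).\tag{6}$$

The composite of $f:X^jM\to N$ and $g:X^lN\to P$ is $g(1_{X^l}\otimes f)$. To tensor $f$ with $f':X^{j'}M'\to N'$, place them side by side and lead the loose legs of $f'$ to the left across $M$.

These operations respect the identification, by (2) and because an orange cup slides across $M$. They are visibly associative and unital. The two sides of the interchange law differ only by crossings among loose legs, and by whether some loose legs pass above or below a morphism. So they agree, by $c_X=1$ and Lemma 3. Thus $\mathcal E$ is a monoidal category, and the first summands in (6) form a copy of $\mathcal D$ on words.

Let $\zeta:\mathbf 1\to X$ be the morphism represented by $1_X$ with one loose leg. The second summand of (6) consists of the composites $f(\zeta\otimes1_M)$, so $\mathcal D$ and $\zeta$ generate $\mathcal E$. By construction,
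$$c_M(\zeta\otimes1_M)=1_M\otimes\zeta,\qquad\zeta\otimes\zeta=\cup_X.\tag{7}$$
Hence $\zeta$ is invertible, with inverse $\cap_X(1\otimes\zeta)$.

After forgetting equivariant structures, $F$ sends $X$ to $\mathbf 1$, and sends orange cups and crossings to identities. It therefore extends to a monoidal functor
$$\widetilde F:\mathcal E\to\mathcal H,\qquad\widetilde F(\zeta)=1.$$
This functor maps the two summands of (6) into the $+1$ and $-1$ eigenspaces of the involution (1), respectively. On the first summand it is $F$. Consequently, **if $\widetilde F$ is fully faithful, then so is $F$.**

## 5. The inverse functor

### 5.1. Splitting the green strand

By (5) and (7), a landing with a loose leg is the same from either side:
$$\sigma:=\lambda(\zeta\otimes1)=\rho(1\otimes\zeta)\ \in\operatorname{End}_{\mathcal E}(Y).$$
The isotopy $\cap_Y(\rho\otimes1)=\cap_Y(1\otimes\lambda)$ shows that $\sigma$ slides around green caps, and hence around green cups. So we may treat $\sigma$ as a bead that moves freely along a green edge.

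We have $\lambda'=(1\otimes\lambda)(\cup_X\otimes1)=\zeta\otimes\sigma$. Together with (D3) and (D12), this gives
$$\sigma^2=\lambda\lambda'=1,\qquad f^\sharp=(\sigma\otimes1)f(\sigma\otimes1),\tag{8}$$
$$u\zeta=\sigma\eta,\qquad u^*=\zeta\varepsilon\sigma,\qquad v^X=\zeta\varepsilon\sigma\eta.\tag{9}$$
Inserting $\zeta$ into (D4), (3) and (D5) gives
$$\sigma m=m(\sigma\otimes1)=m(1\otimes\sigma),\qquad p(\sigma\otimes1)=-p(1\otimes\sigma).\tag{10}$$

Let $\mathcal K$ be obtained from $\mathcal E$ by adjoining shifts, direct sums and direct summands. The idempotents $e_s=(1+\sigma)/2$ and $e_t=(1-\sigma)/2$ give a decomposition
$$Y=Y_s\oplus Y_t\qquad\text{in }\mathcal K.$$
To *label* a green edge by $a$ is to insert $e_a$ on it. Then (10) says:

> A $YYY$ vertex vanishes unless its three labels agree. A $YYZ$ vertex vanishes unless its two labels differ.

Write $\eta_a,\varepsilon_a,m_a,\Delta_a$ for the components of $\eta,\varepsilon,m,\Delta$ with all labels equal to $a$. Write $p_{ab}:Y_aY_b\to Z$ and $i_{ab}:Z\to Y_aY_b$ for the components of $p$ and $i$. In $\mathcal K$, put
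$$\alpha_a=\varepsilon_a\eta_a,\qquad\chi_{ab}=i_{ba}\,p_{ab}.$$

**Lemma 4.** *The maps $p_{ab}$ and $i_{ab}$ are mutually inverse, and a quarter-turn takes $\chi_{ba}$ to $\chi_{ab}$.*

*Proof.* By (D9), $pi=2$ and $p(\sigma\otimes1)i=0$. Hence $p_{ab}i_{ab}=p(e_a\otimes1)i=1$.

When the two left legs have different labels, (8) turns (D10) into
$$\mathsf H_Z=\cup\cap+\mathsf I_Z.$$
On the component $Y_aY_a\to Y_bY_b$, the term $\mathsf I_Z$ vanishes. So $\mathsf H_Z=\cup\cap$ there, and a quarter-turn of this equation is $i_{ab}p_{ab}=1$.

On the component $Y_aY_b\to Y_bY_a$, the term $\cup\cap$ vanishes. So $\mathsf H_Z=\mathsf I_Z$ there, which is the last assertion. $\blacksquare$

### 5.2. The Elias–Khovanov relations

**Proposition 5.** *There is a graded monoidal functor $G:\mathcal H\to\mathcal K$ that sends $B_a$ to $Y_a$ and each generator to the morphism of the same name.*

*Proof.* Given a diagram in $\mathcal H$, replace each edge of colour $a$ by a green edge labelled $a$. Replace each crossing by two $YYZ$ vertices joined by a brown edge. The two ways of doing this agree by Lemma 4, so the assignment respects isotopy. It also preserves degrees. We check the five relations.

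**(S1).** Label the boundary in (D6) by $a$. This forces all internal labels to be $a$.

**(S3).** By Lemma 4, $\chi_{ba}\chi_{ab}=i_{ab}\,p_{ba}\,i_{ba}\,p_{ab}=1$.

**(S4).** The restriction of (D8) to $Y_b$ is $p_{ab}(\eta_a\otimes1)=p_{ba}(1\otimes\eta_a)$. Compose with $i_{ba}$.

**(S2).** By (9), relation (D7) reads
$$\varepsilon\eta\otimes1+\sigma\otimes\varepsilon\sigma\eta=\eta\varepsilon+\sigma\eta\varepsilon\sigma.$$
Its component $Y_a\to Y_a$ is
$$(\alpha_a+\alpha_b)\otimes1+1\otimes(\alpha_a-\alpha_b)=2\eta_a\varepsilon_a.$$
The two terms containing $\alpha_b$ cancel, by (S4).

**(S5).** Take the component $Y_aZ\to Y_bY_a$ of (D11). Here $\mathsf I_Y=0$ and $\mathsf I_Z^\sharp=-\mathsf I_Z$, so $\mathsf H_Z=\mathsf I_Z$. Replace the $YZZ$ vertex on each side by the triangle (D12). All internal labels are forced, and we obtain
$$(\cap\otimes1\otimes1)(1\otimes\chi_{ba}\otimes1)(1\otimes1\otimes\Delta_a)(1\otimes i_{ba})=\chi_{ab}(m_a\otimes1)(1\otimes i_{ab}).$$
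Precomposing with $1\otimes p_{ba}$ gives (S5). $\blacksquare$

## 6. Proof of the theorem

### Full faithfulness

Extend $\widetilde F$ and $G$ to functors between $\mathcal K$ and the Karoubi envelope of $\mathcal H$. We show that they are quasi-inverse.

We have $\widetilde F(\sigma)=\operatorname{diag}(1,-1)$, so $\widetilde F$ identifies $Y_a$ with $B_a$. By the rule in §2.3, it sends $\eta_a,\varepsilon_a,m_a,\Delta_a,\chi_{ab}$ to the generators of the same names. Thus $\widetilde FG\cong\mathrm{id}$.

Conversely, for each word $M$ define an isomorphism $\theta_M:G\widetilde FM\to M$ by tensoring together
$$\theta_X=\zeta:\mathbf 1\to X,\qquad\theta_Y:Y_s\oplus Y_t=Y,\qquad\theta_Z=p_{st}:Y_sY_t\to Z.$$
It suffices to check that $\theta$ is natural for $\zeta$ and for the generators of Lemma 2.

- For $\zeta,\cup_X,\cap_X$, this follows from $\theta_X=\zeta$ and $\zeta\otimes\zeta=\cup_X=\cap_X^{-1}$.
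- For $\eta,\varepsilon,m,\Delta$, it says that each is the sum of its components labelled $s$ and $t$, which we have seen.
- For $u$ and $u^*$, it is (9).
- For $p$ and $i$, it says that $p_{ts}=p_{st}\chi_{ts}$, $\ i_{st}p_{st}=1$ and $i_{ts}p_{st}=\chi_{st}$. These hold by Lemma 4 and the definition of $\chi$.

Thus $G\widetilde F\cong\mathrm{id}$. So $\widetilde F$ is fully faithful, and by §4 so is $F$.

### Essential surjectivity

We use the following classical fact about $\mathcal H$, a case of Soergel's categorification theorem and Hom formula ([EK], [EW, §6]).

> Every object of $\mathcal H$ is a finite direct sum of shifts of $\mathbf 1,B_s,B_t,B_sB_t$. The only degree-zero morphisms among these four objects are scalar multiples of their identities.

Put $\operatorname{Ind}M=(M\oplus\tau M,\mathrm{swap})$. For every equivariant object $(M,\varphi)$ there is an isomorphism
$$\begin{pmatrix}1&\varphi\\1&-\varphi\end{pmatrix}:\operatorname{Ind}M\xrightarrow{\ \sim\ }(M,\varphi)\oplus(M,-\varphi).$$
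In particular, $\operatorname{Ind}\mathbf 1\cong F(\mathbf 1\oplus X)$ and $\operatorname{Ind}(B_sB_t)\cong F(Z\oplus XZ)$. Also $\operatorname{Ind}B_s\cong\operatorname{Ind}B_t\cong FY$.

Hence every $(M,\varphi)$ is a summand of a finite direct sum of shifts of
$$F\mathbf 1,\quad FX,\quad FY,\quad FZ,\quad F(XZ).$$
By the quoted fact, each of these has degree-zero endomorphism ring $k$; for $FY$ it is the diagonal in $k\times k$. By the Krull–Schmidt theorem, a summand of a finite direct sum of objects with local endomorphism rings is isomorphic to the sum of some of them. So $(M,\varphi)$ lies in the essential image of $F$. This proves the theorem. $\blacksquare$

**Corollary.**

1. *The nine relations (D15) and (D16) follow from the other 25.*
2. *$F$ is fully faithful over any commutative ring $k$ in which $2$ is invertible.*

*Proof.* The proof of full faithfulness never uses (D15) or (D16). So $F$ is already faithful on the category defined by (D1)–(D14). The nine relations hold after applying $F$, by Lemma 1, and therefore hold in that category. The assumption that $k$ is a field was used only for essential surjectivity. $\blacksquare$
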